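\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Maximal Number of Middle Dimensional Planes in a Smooth Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in any characteristic, a smooth hypersurface of dimension $2m\geq 4$ and degree $d\geq 3m+13$ contains at most $\prod_{i=0}^m((d-1)^{2i+1}+1)$ linear spaces of dimension $m$, and that equality characterizes Hermitian hypersurfaces. In this range of degrees, this extends to every even dimension a theorem of Page, Ryan and Smith about lines on surfaces. We also give bounds valid for all $d\geq 3$, which are much smaller for large $d$, when the characteristic does not divide $d-1$.
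\end{abstract}

\section{Introduction}

A smooth hypersurface $X\subset\bP^{2m+1}$ of degree $d\geq3$ contains no linear space of dimension greater than $m$, and only finitely many of dimension $m$ (see J.~Starr \cite{Sta06}). We call the latter the \emph{planes} of $X$ and denote their number by $\nu(X)$. \emph{How large can $\nu(X)$ be?}

For surfaces this question goes back to Salmon and Clebsch. In characteristic zero, B.~Segre \cite{Seg43} proved that $\nu(X)\leq(d-2)(11d-6)$, and T.~Bauer and S.~Rams \cite{BR23} lowered the bound to $11d^2-30d+18$. Far more lines can occur in characteristic $p$. S.~Rams and M.~Sch\"utt \cite{RS15} found the maximum for quartics in characteristic three. Then J.~Page, T.~Ryan and K.~Smith \cite{PRS24} proved that $\nu(X)\leq d^2(d^2-3d+3)$ over any field, and that for $d\geq4$ equality holds only for Fermat surfaces of degree $p^e+1$.

In higher dimension, A.~Degtyarev, I.~Itenberg and J.~C.~Ottem \cite{DIO23} showed by lattice theory that a smooth complex cubic fourfold has at most $405$ planes. Over an arbitrary field, the natural candidates for the maximum are again the \emph{Hermitian hypersurfaces}, that is, those projectively equivalent to a Fermat hypersurface of degree $p^e+1$ in characteristic $p$. Their linear subspaces were studied by B.~Segre \cite{Seg65} and more recently by R.~Cheng \cite{Che23}.

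We show that these hypersurfaces are indeed extremal, and are the only extremal ones, as soon as the degree exceeds a linear function of the dimension. This is the first part of the following theorem.

\begin{theorem}\label{summary}
Let $X\subset\bP^{2m+1}$ be a smooth hypersurface of degree $d\geq3$ over an algebraically closed field of characteristic $p\geq0$, with $m\geq2$.
\begin{enumerate}
\item\label{Ssharp} If $d\geq 3m+13$, then
$$\nu(X)\leq\prod_{i=0}^m\big((d-1)^{2i+1}+1\big),$$
with equality if and only if $X$ is Hermitian.
\item\label{Stame} If $p$ does not divide $d-1$, then $\nu(X)\leq 7^m d^{m^2+m+1}$.
\item\label{Szero} If $p=0$, then $\nu(X)\leq\big(16(m+1)^3d\big)^{m+1}$.
\end{enumerate}
\end{theorem}

Our method does not give statement \ref{Ssharp} for all $d\geq 3$, and we leave the degrees $d\leq 3m+12$ open.

The proofs follow the principle behind Salmon's flecnodal divisor: a linear space inside $X$ has high contact with $X$ at each of its points, and contact conditions of low order have small degree in the directional variables. In section \ref{counting} we turn this into a counting lemma. In section \ref{sharp} we show that only Hermitian hypersurfaces lack enough conditions of low order, and we prove statements \ref{Ssharp} and \ref{Stame}. In section \ref{zero} we prove statement \ref{Szero} by taking jets along lines of the dual space.

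\section{Counting Planes by Intersection Theory}\label{counting}

Throughout, $K$ is an algebraically closed field of characteristic $p\geq 0$, we assume $m\geq2$ and $d\geq3$, and we set
$$n:=m+1,\qquad q:=d-1.$$
The smooth hypersurface $X$ is defined by a form $F$ of degree $d$ on $V=K^{2n}$. We write $\bP(V)$ for the space of lines in $V$, and we identify a plane of $X$ with an $n$-dimensional subspace $\Lambda\subset V$ on which $F$ vanishes. For $x\neq0$ with $F(x)=0$ we put $T_x:=\ker dF_x$. This is a hyperplane of $V$, and it contains $x$ by Euler's formula.

We will use B\'ezout's inequality in the following form, which allows excess components.

\begin{thm}[\cite{Ful98}, Theorem 12.2]
Let $M$ be a smooth projective variety of dimension $N$, and let $s_1,\dots,s_N$ be sections of globally generated line bundles $L_1,\dots,L_N$. Then the common zero locus of the $s_i$ has at most $L_1\cdots L_N$ isolated points.
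\end{thm}

\subsection{Rigidity}

Let $\Lambda$ be a plane of $X$. Choose coordinates $(x_0,\dots,x_m,z_0,\dots,z_m)$ such that $\Lambda=(z=0)$, and write
$$F\equiv\sum_{i=0}^m z_i\,g_i(x)\mod (z_0,\dots,z_m)^2 .$$
The $g_i$ are forms of degree $q$ on $\Lambda$. The next lemma is well known.

\begin{lemma}\label{rigid}
The $g_i$ have no common zero on $\Lambda\setminus\{0\}$, and they satisfy no nontrivial relation $\sum\ell_ig_i=0$ with linear forms $\ell_i$. In particular $X$ has finitely many planes.
\end{lemma}

\begin{proof}
A common zero would be a singular point of $X$. Hence the $g_i$ form a regular sequence. Their relations are then generated by the Koszul relations, whose coefficients have degree $q\geq2$. Finally, the linear relations form the tangent space at $\Lambda$ to the Fano scheme of planes of $X$, so this scheme is finite.
\end{proof}

\subsection{Coordinates and the Counting Lemma}\label{chart}

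Take a general basis $e_0,\dots,e_m,f_0,\dots,f_m$ of $V$, and let $W$ be the span of the $f_i$. For $a\in W$ and $b=(b_1,\dots,b_m)\in W^m$, put
$$x:=e_0+a,\qquad y_j:=e_j+b_j,\qquad L_{a,b}:=\langle x,y_1,\dots,y_m\rangle .$$
This identifies $\bA^{n^2}=W\times W^m$ with the set of complements of $W$ in $V$. Since $X$ has finitely many planes, all of them lie in this chart. We write $x_\Lambda$ for the vector $x$ attached to the plane $\Lambda$. It is the projection of $e_0$ to $\Lambda$ along $W$. So, given a nonempty open subset of each plane, we may assume that each $x_\Lambda$ lies in the corresponding subset.

\begin{definition}
A polynomial in $(a,b)$ has \emph{type} $(u,v)$, where $u,v\geq0$, if its total degree is at most $u+v$ and its degree in $b$ is at most $v$.
\end{definition}

Consider the expansion
\begin{equation}\label{taylor}
F(x+t_1y_1+\dots+t_my_m)=\sum_{|\alpha|\leq d}F_\alpha(a,b)\,t^\alpha .
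\end{equation}
The polynomial $F_\alpha$ has type $(d-|\alpha|,|\alpha|)$, and the common zeros of all the $F_\alpha$ are the planes of $X$. The coefficient of order $0$ is $F(x)$, and those of order $1$ are the $dF_x(y_j)$.

\begin{remark}\label{cut}
Let $\Sigma$ be a finite subset of a closed set $Z\subset\bA^{n^2}$, and let $\cE$ be a finite dimensional space of polynomials vanishing on $\Sigma$. Suppose that, at each point of $\Sigma$, the set $Z$ has dimension at most $s$ and the zero locus of $\cE$ in $Z$ has dimension at most $s'\leq s$. Then $s-s'$ general elements of $\cE$ cut $Z$ down to dimension at most $s'$ at each point of $\Sigma$. Indeed, at each step a general element of $\cE$ vanishes on no component of dimension $>s'$ that meets $\Sigma$.
\end{remark}

For a polynomial $R(t)$, we denote by $[R]_{\leq j}$ the sum of its coefficients of degree at most $j$.

\begin{lemma}\label{count}
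Let $\Sigma$ be a set of planes of $X$. Let $P_1,\dots,P_c$ be polynomials of types $(u_i,v_i)$ that vanish on $\Sigma$, and whose common zero locus has codimension $c$ at each point of $\Sigma$. Then
$$|\Sigma|\leq d^{\,n^2-c}\Big[\prod_{i=1}^c(u_it+v_i)\Big]_{\leq n}.$$
\end{lemma}

\begin{proof}
By Remark \ref{cut}, after we add $n^2-c$ general linear combinations of the $F_\alpha$ to the $P_i$, the points of $\Sigma$ become isolated zeros. The added polynomials have type $(0,d)$.

Let $M$ be the blow-up of $\bP^{n^2}$ that resolves the linear projection $[1:a:b]\mapsto[1:a]\in\bP^n$. It contains $\bA^{n^2}$ as an open subset. Let $H$ and $h$ be the pull-backs to $M$ of the hyperplane classes of $\bP^{n^2}$ and $\bP^n$. Each monomial of a polynomial of type $(u,v)$ is the product of a monomial in $a$ of degree at most $u$ and a monomial in $(a,b)$ of degree at most $v$. Such a polynomial therefore extends to a section of the globally generated class $uh+vH$. B\'ezout's inequality gives
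$$|\Sigma|\leq (dH)^{n^2-c}\prod_{i=1}^c(u_ih+v_iH).$$
We conclude because $h^iH^{n^2-i}$ equals $1$ for $i\leq n$ and $0$ for $i>n$.
\end{proof}

With $c=0$ we get the trivial bound $\nu(X)\leq d^{n^2}$. The lemma gives a saving when there are more than $n$ independent equations of small degree in $b$.

\subsection{Planes on a Second Hypersurface}

As a first application, we show that a hypersurface of lower degree contains few planes of $X$.

\begin{proposition}\label{second}
Let $P$ be a nonzero form of degree $\delta\leq q$ on $V$. The number of planes of $X$ on which $P$ vanishes is at most
$$\binom{\delta+1}{2}B,\qquad\text{where }\ B:=\tfrac12\,4^m q^{m-1}d^{m^2}.$$
\end{proposition}

\begin{proof}
We use induction on $\delta$. For $\delta=0$ there is no such plane. Since $\binom{\delta+1}{2}$ is superadditive in $\delta$, we may assume that $P$ is irreducible. Then $P$ is not a $p$-th power, so one of its partial derivatives is a nonzero form of degree $\delta-1$. By induction, at most $\binom{\delta}{2}B$ planes lie in the zero locus of all the partial derivatives of $P$.

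It remains to show that $|\Sigma|\leq\delta B$, where $\Sigma$ is the set of planes $\Lambda$ such that $P|_\Lambda=0$ and $dP_x\neq0$ for some $x\in\Lambda$.

For $\Lambda\in\Sigma$, the covectors $dF_x$ and $dP_x$ are independent at a general $x\in\Lambda$. Otherwise, since $dF$ has no zero on $\bP(\Lambda)$, we would have $dP=\lambda\,dF$ along $\bP(\Lambda)$ for a nonzero section $\lambda$ of $\cO(\delta-d)$, and there is no such section. We may therefore assume that the two covectors are independent at $x_\Lambda$. Both vanish on $\Lambda$, so their restrictions to $W$ are independent too.

Now consider the $2m+2$ polynomials
$$F(x),\quad P(x),\quad dF_x(y_j),\quad dP_x(y_j)\qquad(1\leq j\leq m).$$
They vanish on $\Sigma$, and their types are $(d,0)$, $(\delta,0)$, $(q,1)$ and $(q,1)$ respectively. At a point of $\Sigma$, their Jacobian matrix with respect to $a,b_1,\dots,b_m$ is block triangular, with $m+1$ diagonal blocks of rank two. So Lemma \ref{count} applies with $n^2-c=m^2-1$, and gives
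$$|\Sigma|\leq d^{m^2-1}\cdot d\,\delta\sum_{i=0}^{m-1}\binom{2m}{i}q^i\leq\delta B.\qedhere$$
\end{proof}

\section{The Sharp Bound in Arbitrary Characteristic}\label{sharp}

If $p>0$, let $Q\geq 1$ be the largest power of $p$ such that all the partial derivatives of $F$ are $Q$-th powers. If $p=0$, let $Q:=1$. In coordinates $x_1,\dots,x_{2n}$ on $V$ we write
$$\frac{\partial F}{\partial x_i}=G_i^{\,Q},\qquad r:=\deg G_i=q/Q .$$
The link between this invariant and the order of contact of tangent lines is classical for plane curves, see \cite{Par86} and \cite{Hef89}.

In \ref{hermitian} we recall the case $r=1$. In \ref{mainresult} we state a bound for the case $r\geq2$ and draw its consequences. The bound is proved in \ref{proofmain}, and in \ref{low} we comment on low degrees.

\subsection{Hermitian Hypersurfaces}\label{hermitian}

The following facts are known (see \cite{Bea90}, \cite{Seg65} and \cite{Che23}). We include the short argument.

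\begin{lemma}\label{herm}
The hypersurface $X$ is Hermitian if and only if $r=1$. In this case
$$\nu(X)=\prod_{i=0}^m(q^{2i+1}+1).$$
\end{lemma}

\begin{proof}
Clearly $r=1$ for a Hermitian hypersurface. Conversely, if $r=1$ then $q=Q\geq2$ is a power of $p$, and Euler's formula gives $F=\sum x_iG_i^{\,q}$. Thus $F={}^tx\,A\,x^{(q)}$, where $(q)$ denotes the entrywise $q$-th power. The matrix $A$ is invertible because $X$ is smooth. The Lang--Steinberg theorem, applied to the endomorphism $C\mapsto({}^tC^{(q)})^{-1}$ of $GL_{2n}$, provides a matrix $D$ with ${}^tDAD^{(q)}=I$. So we may assume that $F=\sum x_i^{q+1}$.

An $n$-dimensional subspace $\Lambda$ is then a plane if and only if $\sum x_iy_i^q=0$ for all $x,y\in\Lambda$. This means that $\Lambda^{(q)}$ is the orthogonal of $\Lambda$ for the standard bilinear form, which forces $\Lambda^{(q^2)}=\Lambda$. The planes are therefore the maximal isotropic subspaces of a nondegenerate Hermitian form on $\bF_{q^2}^{2n}$, and their number is the stated product \cite{Seg65}.
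\end{proof}

\subsection{Main Result}\label{mainresult}

For $0<t\leq1$, put
$$A(t):=\frac{(qt+1)\big((q-Q)t+Q+1\big)}{t}.$$

\begin{theorem}\label{main}
If $X$ is not Hermitian, then for every $0<t\leq 1$,
$$\nu(X)\leq d^{m^2+1}\big(A(t)^m+q(4q)^{m-1}\big).$$
\end{theorem}

By the binomial formula, the theorem implies that
\begin{equation}\label{simple}
\nu(X)\leq d^{m^2+1}(A+q)^m\qquad\text{whenever }A\geq\max\{A(t),4q\}.
\end{equation}
Two choices of $t$ give the first two statements of Theorem \ref{summary}.

\begin{corollary}\label{gap}
If $X$ is not Hermitian, then
$$\nu(X)\leq d^{m^2+1}\Big(\frac{5q^2+36q+32}{8}\Big)^m .$$
If moreover $d\geq3m+13$, then $\nu(X)<\prod_{i=0}^m(q^{2i+1}+1)$.
\end{corollary}

\begin{proof}
By Lemma \ref{herm} we have $r\geq2$, that is, $Q\leq q/2$. Hence
$$A(1/4)=(q+4)\,\frac{q+3Q+4}{4}\leq(q+4)\Big(\frac{5q}{8}+1\Big)=\frac{5q^2+28q+32}{8}.$$
The last number is at least $4q$, so \eqref{simple} gives the first claim.

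Now assume $q\geq3m+12$. Since $m\geq2$, we have $m/8\geq4/q$, and so $3q/8\geq m+9/2+4/q$. Therefore
$$\frac{5q^2+36q+32}{8q^2}=\frac58+\frac{9/2+4/q}{q}\leq1-\frac mq\leq 1-\frac md\leq\Big(\frac qd\Big)^m .$$
It follows that $\nu(X)\leq d\,q^{m^2+2m}$. This number equals $(q+1)\prod_{i=1}^mq^{2i+1}$, which is less than $\prod_{i=0}^m(q^{2i+1}+1)$.
\end{proof}

Together with Lemma \ref{herm}, this proves statement \ref{Ssharp}.

\begin{corollary}
If $p$ does not divide $d-1$, then $\nu(X)\leq7^md^{m^2+m+1}$.
\end{corollary}

\begin{proof}
Here $Q=1$, so $X$ is not Hermitian and $A(1/q)=2(3q-1)\leq6q$. Apply \eqref{simple} with $A=6q$.
\end{proof}

\subsection{Proof of the Main Result}\label{proofmain}

Assume that $X$ is not Hermitian, so that $r\geq2$. For $x\neq0$ with $F(x)=0$, let $\mu(x)$ be the order of vanishing at the origin of the polynomial $y\mapsto F(x+y)$ on $T_x$. This is the multiplicity at $[x]$ of the tangent hyperplane section of $X$, and it is an upper semicontinuous function of $x$.

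\begin{definition}
A plane $\Lambda$ of $X$ is \emph{flat} if $\mu(x)\geq Q+2$ for all $x\in\Lambda\setminus\{0\}$. Otherwise it is \emph{ordinary}.
\end{definition}

Theorem \ref{main} is the sum of the two estimates below.

\begin{lemma}
There are at most $d^{m^2+1}A(t)^m$ ordinary planes.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of ordinary planes. We use the chart of \ref{chart}, chosen so that $\mu(x_\Lambda)\leq Q+1$ for all $\Lambda\in\Sigma$. Let $\cE$ be the span of the polynomials $F_\alpha$ of \eqref{taylor} with $|\alpha|\leq Q+1$, and let $Z$ be the zero locus of $\cE$.

We claim that $Z$ has dimension at most $m^2$ at each $\Lambda\in\Sigma$. For $(a,b)\in Z$, the vector $x$ lies on the hypersurface $(F=0)$ of $e_0+W$, which has dimension $m$. Near $\Lambda$ we also have $\mu(x)\leq Q+1$. Fix such an $x$. The initial form of $y\mapsto F(x+y)$ on $T_x$ descends to a nonzero form $f$ of degree $\mu(x)$ on the $2m$-dimensional space $T_x/Kx$. It is the equation of the tangent cone of the tangent hyperplane section.

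If $(a,b)\in Z$, the equations of order $1$ say that $L_{a,b}\subset T_x$. Those of order $\mu(x)$ then say that $f$ vanishes on the $m$-dimensional space $L_{a,b}/Kx$. The bases of all such spaces lie in the product of $m$ copies of $(f=0)$, which has dimension $m(2m-1)$. Each space has an $m^2$-dimensional family of bases, so these spaces form a family of dimension at most $m^2-m$. Since $L_{a,b}$ determines $b$, the fibre of $Z$ over $x$ has dimension at most $m^2-m$. The claim follows.

Since $dF_{x_\Lambda}$ is nonzero on $W$, the $m+1$ equations $F(x)=0$ and $dF_x(y_j)=0$ define a variety that is smooth of dimension $m^2+m$ at each point of $\Sigma$. By the claim and Remark \ref{cut}, adding $m$ general elements of $\cE$ gives $2m+1$ equations whose zero locus has codimension $2m+1$ at each point of $\Sigma$. One of these equations has type $(d,0)$, $m$ have type $(q,1)$, and $m$ have type $(q-Q,Q+1)$. Lemma \ref{count} gives
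$$|\Sigma|\leq d^{m^2+1}[R]_{\leq m},\qquad R(t):=(qt+1)^m\big((q-Q)t+Q+1\big)^m .$$
As $R$ has nonnegative coefficients, $[R]_{\leq m}\leq t^{-m}R(t)=A(t)^m$ for $0<t\leq1$.
\end{proof}

\begin{lemma}
All the forms $\partial G_i/\partial x_j$ vanish on every flat plane. There are at most $d^{m^2+1}q(4q)^{m-1}$ flat planes.
\end{lemma}

\begin{proof}
Let $\Lambda$ be flat, let $x\in\Lambda\setminus\{0\}$ and let $w\in T_x$. The derivative of $y\mapsto F(x+y)$ in the direction $w$ is
$$\sum_i w_i\,G_i(x+y)^Q .$$
On $T_x$ it vanishes to order at least $Q+1$ at the origin. In particular its homogeneous part of degree $Q$ is zero:
$$\sum_i w_i\,\big((dG_i)_x(y)\big)^Q=0\qquad\text{for all }w,y\in T_x .$$
The hyperplane $T_x$ has equation $\sum w_iG_i(x)^Q=0$. Put $G:=(G_1,\dots,G_{2n})$. Taking $Q$-th roots, we obtain
\begin{equation}\label{proportional}
dG_x(T_x)\subset K\cdot G(x).
\end{equation}

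On $\bP(\Lambda)\simeq\bP^m$ neither $dF$ nor $G$ has a zero, so we have exact sequences of vector bundles
$$0\to T\to V\otimes\cO\xrightarrow{dF}\cO(q)\to0,$$
$$0\to\cO(-1)\xrightarrow{G}\cO(r-1)^{\oplus2n}\to\cR\to0 .$$
The Jacobian matrix of $G$ defines a map $dG:V\otimes\cO\to\cO(r-1)^{\oplus2n}$. By \eqref{proportional}, the induced map to $\cR$ kills $T$, so it comes from a section of $\cR(-q)$. Now $H^0(\cO(r-1-q))=0$ because $r\leq q$, and $H^1(\cO(-1-q))=0$ because $m\geq2$. Hence $H^0(\cR(-q))=0$. So $dG$ takes its values in $\cO(-1)$, which has no nonzero section. Thus $dG=0$ on $\Lambda$, which is the first assertion.

Some $P=\partial G_i/\partial x_j$ is nonzero. This is clear if $p=0$. If $p>0$ and all these forms were zero, every $G_i$ would be a $p$-th power, contrary to the choice of $Q$. The degree of $P$ is $r-1\leq q-1$. By Proposition \ref{second}, the number of flat planes is at most
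$$\frac{q^2}{2}\,B=4^{m-1}q^{m+1}d^{m^2}\leq d^{m^2+1}q(4q)^{m-1}.\qedhere$$
\end{proof}

\subsection{Low Degrees}\label{low}

The hypothesis $d\geq3m+13$ is needed only at the end of the proof of Corollary \ref{gap}. There, the saving over the trivial bound $d^{n^2}$ must make up for the ratio between $d^{n^2}$ and $q^{n^2}$. For the planes that avoid a given one, this ratio disappears and we get a sharp statement in every degree.

\begin{proposition}
For any $d\geq3$, a plane of $X$ is disjoint from at most $q^{n^2}$ planes of $X$. This bound is attained on Hermitian hypersurfaces.
\end{proposition}

\begin{proof}
In the chart of \ref{chart}, take for $W$ the given plane instead of a general subspace. The zeros of the $F_\alpha$ are now the planes disjoint from it. The parts of degree $d$ of the $F_\alpha$ are the coefficients of $F(a+\sum t_jb_j)$, which is zero. So the $F_\alpha$ have degree at most $q$, and B\'ezout's inequality applied to $n^2$ general combinations gives the bound.

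For the Hermitian form $\sum_{i=0}^m(x_iz_i^q+x_i^qz_i)$, the planes disjoint from $(x=0)$ are the graphs $z=Cx$ with $C^{(q)}=-{}^tC$. There are $q^{n^2}$ such matrices.
\end{proof}

\section{Jets along Dual Lines in Characteristic Zero}\label{zero}

In characteristic zero one would like to isolate the planes by $2n$ contact conditions along a single line. A line of $\bP(V)$ provides only $d+1$ conditions, which is too few when $d$ is small. We use lines of $\bP(V^*)$ instead, whose inverse images under the Gauss map are complete intersection curves.

\begin{theorem}\label{charzero}
If $p=0$, then $\nu(X)\leq(16n^3d)^n$ for every $d\geq3$.
\end{theorem}

\begin{remark}
The complex Fermat hypersurface contains $(2m+1)!!\,d^{m+1}\geq(nd/e)^n$ planes, obtained by pairing the coordinates. So a bound of this shape cannot hold with an exponent of $n$ smaller than $1$ in place of $3$.
\end{remark}

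\subsection{The Contact Equations}

We may assume that $K=\bC$. Let $\gamma:V\to V^*$ be the map $x\mapsto dF_x$. Let $S_x:=d\gamma_x$ be the Hessian of $F$, and let $\Delta(x):=\det S_x$, a form of degree $2n(d-2)$. On the open subset $(\Delta\neq0)$ of $V\times V^*$, consider the vector field $\partial$ whose value at $(x,\theta)$ is $(S_x^{-1}\theta,0)$, and put
$$\varphi_j:=\partial^jF\qquad(j\geq0).$$
The trajectory $x(t)$ of $\partial$ through $(x,\theta)$ is characterized by $\gamma(x(t))=\gamma(x)+t\theta$, and $\varphi_j(x,\theta)$ is the $j$-th derivative of $F(x(t))$ at $t=0$.

The field $\Delta\partial$ is polynomial, so by induction $P_j:=\Delta^{2j}\varphi_j$ is a polynomial. It is homogeneous of degree $j$ in $\theta$, and of degree $d-jq+4jn(d-2)$ in $x$. The latter degree is nonnegative, and it is at most $4jnd$ when $j\geq1$.

\begin{lemma}\label{component}
Let $\Lambda$ be a plane of $X$, and let $\Lambda^\perp\subset V^*$ be its annihilator. Then $\Lambda\times\Lambda^\perp$ is an irreducible component of $(P_0=\dots=P_{2n-1}=0)$.
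\end{lemma}

\begin{proof}
The restriction of $\gamma$ to $\Lambda$ is the map $g=(g_0,\dots,g_m):\Lambda\to\Lambda^\perp$, which is finite by Lemma \ref{rigid}. So $dg_x$ is invertible for general $x\in\Lambda$. As $S_x$ is symmetric, the map $V/\Lambda\to\Lambda^*$ that it induces is the transpose of $dg_x$. Hence $\Delta(x)\neq0$. For such an $x$ and for $\theta\in\Lambda^\perp$, the trajectory $x(t)$ stays in $\Lambda$, because $g$ is locally invertible. Therefore all the $P_j$ vanish on $\Lambda\times\Lambda^\perp$.

This subspace has codimension $2n$. It is thus enough to find one of its points, with $\Delta\neq 0$, at which $d\varphi_0,\dots,d\varphi_{2n-1}$ are independent.

Take $(x,\theta)$ general in $\Lambda\times\Lambda^\perp$. We claim that if $\alpha,\beta\in V^*$ satisfy
\begin{equation}\label{relation}
\langle\alpha+t\beta,x(t)\rangle\equiv0,
\end{equation}
then $\alpha$ and $\beta$ vanish on $\Lambda$. Choose a basis of $\Lambda^\perp$ beginning with $g(x)$ and $\theta$. Along $x(t)$ we then have $g_0=1$, $g_1=t$ and $g_2=\dots=g_m=0$. The curve
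$$\Gamma:=(g_2=\dots=g_m=0)\subset\bP(\Lambda)$$
is the inverse image of a general line under a finite surjective morphism. By Bertini's theorems \cite{Jou83} it is reduced and irreducible. Being a complete intersection, it has homogeneous ideal $(g_2,\dots,g_m)$. The arc $[x(t)]$ is not constant, so it is Zariski dense in $\Gamma$. By \eqref{relation}, the form $\alpha g_0+\beta g_1$ vanishes on $\Gamma$, hence belongs to $(g_2,\dots,g_m)$. This is a linear relation among the $g_i$, so the claim follows from Lemma \ref{rigid}.

The functions $\langle\alpha+t\beta,x(t)\rangle$ thus form a space of dimension $2n$. Its Wronskian is nonzero at some small value $t=s$.

Near $x$ we use $\xi=\gamma(x)$ as a coordinate on $V$, and we write $F=\Phi(\xi)$. Since $S_xx=q\gamma(x)$ and $S_x$ is symmetric, we have
$$d\Phi_\xi(\alpha)=\langle\gamma(x),S_x^{-1}\alpha\rangle=\tfrac1q\langle\alpha,x\rangle .$$
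In these coordinates $\varphi_j(\xi,\theta)$ is the $j$-th derivative of $\Phi(\xi+t\theta)$ at $t=0$. At the point $(\xi+s\theta,\theta)$, the derivative of $\varphi_j$ in the direction $(\alpha+s\beta,\beta)$ is therefore
$$\frac1q\,\frac{d^j}{dt^j}\Big|_{t=s}\langle\alpha+t\beta,x(t)\rangle .$$
By the choice of $s$, these linear forms in $(\alpha,\beta)$ are independent for $0\leq j\leq2n-1$. So $(x(s),\theta)$ is the required point.
\end{proof}

\subsection{The Intersection Computation}

\begin{proof}[Proof of Theorem \ref{charzero}]
Let $\Pi\subset\bP(V)$ and $\Pi'\subset\bP(V^*)$ be general linear subspaces of dimension $n$. For each plane $\Lambda$, the product $\Pi\times\Pi'$ meets $\bP(\Lambda)\times\bP(\Lambda^\perp)$ in a single general point. These points are distinct. By Lemma \ref{component}, they are isolated common zeros of $P_0,\dots,P_{2n-1}$ on $\Pi\times\Pi'$.

Let $h$ and $h'$ be the hyperplane classes of the two factors. B\'ezout's inequality gives
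$$\nu(X)\leq\int_{\Pi\times\Pi'}dh\prod_{j=1}^{2n-1}j\,(4nd\,h+h')=d\,(2n-1)!\binom{2n-1}{n}(4nd)^{n-1}.$$
Since $(2n-1)!\leq n^{2n-1}$ and $\binom{2n-1}{n}\leq4^n$, this is at most $(16n^3d)^n$.
\end{proof}

\end{document}
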